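# The space of initial conditions of the third Painlevé equation by Gronwall's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiba describes the space of initial conditions of $P_{\rm III}(D_6)$ as four copies of $\mathbb C^2$ glued by symplectic maps. We give a short self-contained proof which also proves the Painlevé property instead of assuming it. If $K$ is the Hamiltonian, the non-holomorphic function $W=K-xy/(1+|y|^2)$ is smooth and proper on the glued space, and its derivative along solutions is $O(1+|W|)$. Gronwall's inequality finishes the proof. The same method treats $P_{\rm III}(D_7)$, $P_{\rm III}(D_8)$, $P_{\rm V}$ and $P_{\rm VI}$.

## 1. Introduction

### The theorem

Put $z=e^t$ and ${}'=d/dt=z\,d/dz$. The third Painlevé equation of type $D_6$ is
$$x'=-K_y,\qquad y'=K_x,\qquad K=x^2y^2-xy^2+zx+(\alpha+\beta)xy-\alpha y. \tag{1}$$
Take four copies $U_0,\dots,U_3$ of $\mathbb C^2\times\mathbb C^*$, with coordinates $(x,y,z)$ and $(w_j,u_j,z)$. Put $\lambda=\alpha+\beta-1$, and identify $\{y\ne0\}\subset U_0$ with $\{w_j\neq0\}\subset U_j$ by
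$$
\begin{aligned}
w_1&=1/y, & u_1&=xy^2+\alpha y,\\
w_2&=1/y, & u_2&=xy^2-y^2+\beta y,\\
w_3&=y/z, & u_3&=-zx-\lambda z/y-z^2/y^2 .
\end{aligned}\tag{2}
$$
These are the charts numbered 3, 6 and 9 in [C1]. The glued space is $E=U_0\sqcup L_1\sqcup L_2\sqcup L_3$, where $L_j=\{w_j=0\}$. Let $E(z)$ be its fibre over $z$.

**Theorem 1** ([C1, Theorem 3.2]). *Let $\alpha,\beta\in\mathbb C$ be arbitrary.*

*(a) Each $E(z)$ is a nonsingular Hausdorff symplectic surface, and the maps (2) are symplectic. In every chart, (1) is a polynomial Hamiltonian system.*

*(b) $E(z)$ is the space of initial conditions. That is, the solution through any point of $E$ extends to a holomorphic section over the whole $t$-plane. These sections are exactly the solutions of (1) meromorphic in $t\in\mathbb C$, and evaluation at any $t_0$ maps them bijectively onto $E(e^{t_0})$.*

Part (b) spells out the term "space of initial conditions" (compare [C2, §1]). It contains the Painlevé property.

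### Previous proofs

Okamoto [O] constructed the spaces of initial conditions by repeated blow-ups. Polynomial symplectic atlases are due to Takano and his collaborators [ST, MMT]. Chiba [C1] obtains (2) by listing the Laurent series solutions, gluing two weighted projective spaces by a Bäcklund transformation, and making three weighted blow-ups. To conclude that these constructions capture every solution, one needs the Painlevé property as a separate input. It has two kinds of proof.

* **Direct proofs** were given by Hukuhara (see [OT]), Steinmetz [St] and others. Hinkkanen and Laine [HL] treat the third equation, and Shimomura [Sh] treats all six. The usual scheme corrects the energy by a rational term. The correction has poles of its own, so the path of continuation must be deformed to avoid them while its length is kept finite. Several possible limiting behaviours are then treated separately.
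* **Isomonodromic proofs** use the Riemann–Hilbert correspondence [Mi, IIS]. Van der Put and Top [PT] treat $P_{\rm III}(D_6)$ and $P_{\rm III}(D_7)$ in this way, using moduli spaces of connections and Stokes data.

Closest in spirit to this paper are the estimates of Duistermaat and Joshi [DJ] and of Joshi and Radnović [JR]. They use the energy, together with other local quantities, to show that the divisor at infinity repels solutions. For $P_{\rm III}$ this is done after eleven blow-ups and two blow-downs. Iwasaki and Okada [IO] discuss the auxiliary function of the direct proofs in terms of the atlas for $P_{\rm I}$.

### What is new

The theorem is known, and correcting the energy is a classical idea. What is new, to my knowledge, is the use of a *non-holomorphic* correction.

The function $K$ is a good energy away from $y=0$, and $K-xy$ is a good energy away from $y=\infty$. We interpolate between them with the weight $1/(1+|y|^2)$. Unlike a rational weight, it has no pole. Where both energies are good, their difference and the velocity $y'$ are each of the order of the square root of the energy. So the interpolation error is linear in the energy, which is what Gronwall's inequality allows.

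The proof of Theorem 1 occupies Sections 2 and 3. Beyond Gronwall's inequality, it uses only Cauchy's existence theorem and analytic continuation. It needs no compactification, Laurent series, Bäcklund transformation, path deformation or linear problem.

Sections 4 and 5 treat the other four equations of [C1], whose atlases are only sketched there. Section 6 adds a direct proof of the local normal form [C1, Theorem 3.1]. The results of [C1] on Riccati solutions and Boutroux's coordinates are not discussed.

## 2. A criterion for completeness

Let $E$ be a complex manifold with a holomorphic map $t$ onto a domain $B\subset\mathbb C$, and with a holomorphic vector field satisfying $t'=1$. Call the system *complete* if every local solution continues in $E$ along every path in $B$. Every solution is then a section over the universal cover of $B$. For (1), we pull $E$ back to $B=\mathbb C$ by $z=e^t$.

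For a smooth function $F$ on $E$ and $|\omega|=1$, let $DF$ be the derivative of $F$ along solutions as $t$ moves in the real direction $\omega$. If $F$ is holomorphic, then $DF=\omega F'$.

We always restrict $t$ to a closed disc $\Delta\subset B$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are uniform in $t\in\Delta$ and in $\omega$.

**Lemma 2.** *Suppose that every point of $B$ is the centre of a closed disc $\Delta$ for which there is a smooth proper function $W:E|_\Delta\to\mathbb C$ with $|DW|\lesssim1+|W|$. Then the system is complete.*

*Proof.* Suppose a solution has been continued along a segment $[a,b)$, with $a,b$ in the interior of $\Delta$. By Gronwall's inequality $W$ is bounded along it, so the solution stays in a compact set. By Cauchy's theorem, the solutions through the points of a compact set exist on discs of a uniform radius. So the solution continues through $b$.

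Thus it continues along all segments from $a$, and extends to the interior of $\Delta$. Any path is covered by finitely many such discs. ∎

By continuity, it suffices to check the inequality on a dense subset of $E|_\Delta$. For properness, it suffices to show that every sequence in that subset on which $W$ is bounded has a subsequence converging in $E$. Indeed, any other sequence can be approximated by one in the subset.

## 3. Proof of Theorem 1

### Step 1. The atlas

Solving (2), and omitting indices, gives
$$
\begin{aligned}
U_1:&\quad y=1/w, && x=w(uw-\alpha),\\
U_2:&\quad y=1/w, && x=1+w(uw-\beta),\\
U_3:&\quad y=zw, && xy^2=-z(1+\lambda w+uw^2).
\end{aligned}\tag{3}
$$
So $y:E\to\mathbb P^1$ is holomorphic. The function $x$ is holomorphic on $\{y\ne0\}=U_1\cup U_2$, and $xy^2$ is holomorphic on $\{y\neq\infty\}=U_0\cup U_3$.

These functions separate any two points that do not lie in a common chart. Over $y=\infty$, we have $x=0$ on $L_1$ and $x=1$ on $L_2$. Over $y=0$, we have $xy^2=0$ in $U_0$ and $xy^2=-z$ on $L_3$. Hence $E$ is Hausdorff.

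Put $\widetilde K=K-xy$. The system (1) is the kernel of the two-form $d(x\,dy-K\,dt)$. Modulo closed forms, (2) gives
$$x\,dy\equiv-u_1dw_1\equiv-u_2dw_2\equiv-u_3dw_3+xy\,dt .$$
So $dx\wedge dy=dw_j\wedge du_j$ on each fibre, and the Hamiltonian is $K$ on $U_1$ and $U_2$, and $\widetilde K$ on $U_3$. Expanding the products shows that
$$K=\frac{u_1u_2}{y^2}+zx-\alpha\beta,\qquad\quad \widetilde K=-\frac{u_3\,xy^2}{z}-xy^2-\alpha y. \tag{4}$$
Here $u_2/y^2=x-1+\beta/y$ and $u_1/y^2=x+\alpha/y$. By (3), therefore, $K$ is a polynomial on $U_1$ and $U_2$, and $\widetilde K$ is a polynomial on $U_3$. This proves (a).

### Step 2. The function $W$

Put
$$\theta=\frac1{1+|y|^2},\qquad \xi=\theta xy^2,\qquad W=(1-\theta)K+\theta\widetilde K .$$
Then
$$W=K-(\theta y)\,x=\widetilde K+\bar y\,\xi. \tag{5}$$
Since $\theta y$ is smooth on $\mathbb P^1$, the first expression is smooth where $y\neq0$. The second is smooth where $y\ne\infty$. So $W$ is smooth on $E$. In Steps 3 and 4 we work on the dense set $0<|y|<\infty$.

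### Step 3. The inequality

The functions $\theta$, $\theta y$ and $\theta y^2$ are bounded by $1$. From (1),
$$
\begin{aligned}
\theta y'&=2\xi+\theta\big(z+(\alpha+\beta)y-y^2\big),\\
\theta^2y^2\,W&=\xi^2+\xi\,\theta\big(z+(\alpha+\beta-\theta)y-y^2\big)-\alpha\theta^2y^3 .
\end{aligned}
$$
Hence
$$|\theta y'|\lesssim1+|\xi|,\qquad |\xi|^2\lesssim1+|W|. \tag{6}$$
Next, $K'=zK_z=zx$ and $(xy)'=xK_x-yK_y=zx+xy^2+\alpha y$. So $\widetilde K'=-xy^2-\alpha y$. Since $1-\theta=\theta|y|^2$, we get
$$|(1-\theta)K'|+|\theta\widetilde K'|\lesssim1+|\xi| . \tag{7}$$
Finally, $|D\theta|\le2\theta^2|y||y'|$, so $|xy\,D\theta|\le2|\xi||\theta y'|$. By (6) and (7),
$$|DW|\le|(1-\theta)K'|+|\theta\widetilde K'|+|xy\,D\theta|\lesssim1+|\xi|^2\lesssim1+|W| .$$

### Step 4. Properness

For $a\neq b$ we have $\max(|a|,|b|)\ge|a-b|/2$, and so
$$\min(|a|,|b|)\le\frac{2|ab|}{|a-b|}. \tag{8}$$
Take a sequence on which $W$ is bounded. By (6), $\xi$ is bounded. Pass to a subsequence on which $t$ converges in $\Delta$ and $y$ converges in $\mathbb P^1$.

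* **The limit of $y$ is in $\mathbb C^*$.** Then $x$ is bounded, so a subsequence converges in $U_0$.
* **$y\to\infty$.** Then $x$ is bounded, and by (5) so is $K$. By (4), $u_1u_2/y^2$ is bounded, while $(u_1-u_2)/y^2\to1$. By (8), $\min(|u_1|,|u_2|)$ is bounded. So a subsequence converges in $U_1$ or $U_2$.
* **$y\to0$.** Then $xy^2$ is bounded, and by (5) so is $\widetilde K$. By (4), $u_3\cdot zx\cdot y^2$ is bounded, while $(u_3+zx)y^2=-z^2-\lambda zy$ has a nonzero limit. By (8), $\min(|u_3|,|zx|)$ is bounded. So a subsequence converges in $U_3$ or $U_0$.

Thus $W$ is proper, and the system is complete by Lemma 2.

### Step 5. Conclusion

By (3) and (4), the Hamiltonian of $U_j$ restricts on $L_j$ to $\pm u_j$ plus a function of $z$. So $w_j'=\mp1$ on $L_j$, and a section meets the $L_j$ only at isolated times. Each section therefore gives a meromorphic solution of (1).

Conversely, a meromorphic solution agrees with a section near any regular point, hence everywhere. Exactly one section passes through each point over $t_0$. This proves (b). ∎

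## 4. The types $D_7$ and $D_8$

The atlases in this section and the next are those of [C1, §§4–7], with slightly different normalisations of the coordinates.

**Theorem 3.** *For $P_{\rm III}(D_7)$, $P_{\rm III}(D_8)$, $P_{\rm V}$ and $P_{\rm VI}$, with arbitrary parameters, the symplectic atlases below define Hausdorff manifolds on which the system is holomorphic and complete. They have $3$, $3$, $5$ and $6$ charts respectively. Except for $D_8$, the charts of each fibre are copies of $\mathbb C^2$ and the Hamiltonians are polynomial in the chart coordinates.*

For $D_7$ and $D_8$ we define $\widetilde K$, $\theta$, $\xi$ and $W$ by the same formulas as before. In both cases $K$, $x$ and $1/y$ will be holomorphic where $y\ne0$, and $\widetilde K$, $xy^2$ and $y$ will be holomorphic where $y\neq\infty$. So $W$ is smooth, by (5).

### Type $D_7$

Here $K=x^2y^2+zx+y+\alpha xy$. Attach $U_3$ as in (2), with $\lambda=\alpha-1$. Along $x\ne0$, attach the chart
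$$w_1=x,\qquad u_1=y+\alpha/x+1/x^2 .$$
It is symplectic and independent of $t$, and in it $x^2y=u_1w_1^2-\alpha w_1-1$. So $L_1=\{y=\infty\}$, and $E$ is Hausdorff as in Step 1. The Hamiltonians
$$K=x^2y\,u_1+zx,\qquad \widetilde K=-u_3\,xy^2/z+y$$
are polynomial on $U_1$ and $U_3$ respectively. We have
$$y'=2xy^2+z+\alpha y,\qquad K'=zx,\qquad \widetilde K'=y,$$
$$\theta^2y^2W=\xi^2+\xi\theta\big(z+(\alpha-\theta)y\big)+\theta^2y^3 .$$
So (6) and (7) hold, and Step 3 applies.

In Step 4 only the case $y\to\infty$ changes. There $x$ and $K$ are bounded, so $x^2y+\alpha x+1=(K-zx)/y\to0$. Thus $x^2y$ is bounded, which gives $x\to0$ and then $x^2y\to-1$. Hence $u_1=(K-zx)/(x^2y)$ is bounded. Lemma 2 gives completeness.

### Type $D_8$

Here $K=x^2y^2-y/2-z/(2y)$ on $U_0=\{y\neq0\}$. Put $\tilde y=z/y$ and $\tilde x=(y/2-xy^2)/z$. Then
$$x\,dy\equiv\tilde x\,d\tilde y+xy\,dt,\qquad \widetilde K=K(\tilde x,\tilde y,z)-\tfrac14 .$$
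Attach two copies of $\{1+2uw^2\ne0\}$, along $x\neq0$ and $\tilde x\ne0$, by the symplectic maps
$$(w_1,u_1)=\Big(x,\ y-\frac1{2x^2}\Big),\qquad (w_2,u_2)=\Big(\tilde x,\ \tilde y-\frac1{2\tilde x^2}\Big).$$
On $U_1$ we have $x^2y=u_1w_1^2+\frac12\neq0$. So $1/y$ and $K=x^2y\,u_1-z/(2y)$ are holomorphic there. Likewise $y$, $\widetilde K$ and $xy^2=y/2-z\tilde x$ are holomorphic on $U_2$. Since $L_1=\{y=\infty\}$ and $L_2=\{y=0\}$, the space is Hausdorff.

The estimates (6) and (7) follow from
$$y'=2xy^2,\quad K'=-\frac z{2y},\quad\widetilde K'=-\frac y2,\quad\theta^2y^2W=\xi^2-\theta^2y\xi-\tfrac12\theta^2(y^3+zy).$$
In Step 4, if $y\to\infty$ then $K$ is bounded, so $x^2y-\frac12=(K+z/(2y))/y\to0$. Hence $w_1\to0$, and $u_1=(K+z/(2y))/(x^2y)$ is bounded. The case $y\to0$ is the same with tildes. Lemma 2 gives completeness.

## 5. The fifth and sixth equations

Again $y$ will extend to a holomorphic map $E\to\mathbb P^1$. Fix $\Delta$, and let $S\subset\mathbb P^1$ be compact. Call $h$ an *energy on $S$* if, on $\{y\in S,\ t\in\Delta\}$, it is holomorphic and proper and satisfies $|h'|\lesssim1+|h|$. An energy on each of finitely many sets is an energy on their union.

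**Lemma 4.** *Let $h_1$ be an energy on $\{|y-y_0|\le2r\}$, and let $h_2$ be an energy on $\{|y-y_0|\ge r\}\cup\{\infty\}$. Suppose that over the common annulus:*

* *$E$ coincides with the $(x,y)$-chart;*
* *$y'$ is a polynomial of degree one in $x$;*
* *$h_1$ and $h_2$ are quadratic in $x$, with the same nowhere vanishing leading coefficient.*

*Then there is a function $W$ on $E|_\Delta$ as in Lemma 2.*

*Proof.* Let $\chi(y)$ be smooth, equal to $1$ near $\{|y-y_0|\le r\}$ and to $0$ near $\{|y-y_0|\ge2r\}$. Put $W=\chi h_1+(1-\chi)h_2$. Off the annulus, $W$ equals $h_1$ or $h_2$. Over the annulus, $1+|W|\asymp1+|h_i|\asymp1+|x|^2$. So $W$ is proper there, and
$$DW=\chi Dh_1+(1-\chi)Dh_2+(h_1-h_2)D\chi=O(1+|x|^2).\qquad∎$$

**Lemma 5.** *In canonical coordinates $(p,q)$, let the Hamiltonian be*
$$h=a\,p(pq-\kappa)+b\,pq+c, \tag{9}$$
*where $\kappa$ is constant and $a,b,c$ are polynomials in $q$ with coefficients holomorphic in $t$. Along $p\ne0$, attach the chart $u=p(pq-\kappa)$, $w=1/p$. Then $du\wedge dw=dp\wedge dq$, and the Hamiltonian $h$ is polynomial in $(u,w)$. Over any compact set of values $(q,t)$ on which $a\ne0$, the function $h$ is proper and $|h'|\lesssim1+|h|$.*

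*Proof.* The first two assertions follow from $pq=uw+\kappa$ and $q=w(uw+\kappa)$.

The identity $(pq)^2=\kappa\,pq+qu$ gives $|pq|\lesssim1+|u|^{1/2}$. Hence $1+|h|\asymp1+|u|$, and $h'=a_tu+b_t\,pq+c_t=O(1+|u|)$. If $h$ is bounded, then $u$ and $q$ are bounded. Since $|p|\le1$ or $|w|\le1$, the point lies in a bounded part of one of the two charts. ∎

### The fifth equation

With $z=e^t$, the Hamiltonian is
$$K=x(x+z)y(y-1)+\alpha_2yz-\alpha_3xy-\alpha_1x(y-1).$$
It has the form (9) in two ways:

* with $(p,q,\kappa,a)=(x,\,y,\,\alpha_1,\,y-1)$;
* with $(p,q,\kappa,a)=(x,\,y-1,\,\alpha_3,\,y)$.

Attach the two charts of Lemma 5. Since $y$ and $y-1$ have no common zero, $K$ is an energy on $\{|y|\le4\}$.

Put $\alpha_0=1-\alpha_1-\alpha_2-\alpha_3$. Along $y\ne0$, attach two more charts $(w,u_3)$ and $(w,u_4)$, where
$$w=1/y,\qquad u_3=xy^2+\alpha_2y,\qquad u_4=(x+z)y^2+\alpha_0y .$$
On each fibre, the map $(x,y)$ to $\mathbb P^1\times\mathbb P^1$ sends the four added lines to the distinct points $(\infty,0)$, $(\infty,1)$, $(0,\infty)$ and $(-z,\infty)$. So $E$ is Hausdorff.

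In both new charts, $x$ is a polynomial, and so is
$$G=u_3u_4/y^2=u_3(x+z+\alpha_0w)=u_4(x+\alpha_2w).$$
Let $h=K+xy$ and $R=(1-\alpha_3)x+\alpha_2z+\alpha_0\alpha_2w$. Then $h'=zK_z+xK_x-yK_y=\alpha_1x-x(x+z)y$. Expanding $G$ gives
$$h=(1-w)G+R-\alpha_0\alpha_2,\qquad h'=-wG+R. \tag{10}$$
Modulo closed forms, $x\,dy\equiv-u_3dw\equiv-u_4dw+zy\,dt$. So the two charts are symplectic, with polynomial Hamiltonians
$$K=h-u_3w+\alpha_2\qquad\text{and}\qquad K-zy=h-u_4w+\alpha_0 .$$

Let $|w|\le\frac12$. From $w^2G=(x+\alpha_2w)(x+z+\alpha_0w)$ we get $|x|^2\lesssim1+|G|$. By (10), $1+|h|\asymp1+|G|$ and $|h'|\lesssim1+|h|$.

If $h$ is bounded along a sequence, so are $x$ and $G$. If $y$ stays bounded, a subsequence converges in the original chart. If $y\to\infty$, then $(u_4-u_3)/y^2=z+o(1)$, so (8) bounds $\min(|u_3|,|u_4|)$.

Thus $h$ is an energy on $\{|y|\ge2\}\cup\{\infty\}$. Lemmas 4 and 2 give completeness.

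### The sixth equation

Now $t=z\in\mathbb C\setminus\{0,1\}$. Put $N=z(z-1)$. The Hamiltonian $H$ is given by
$$
\begin{aligned}
NH={}&y(y-1)(y-z)x^2+\alpha_2(\alpha_1+\alpha_2)(y-z)\\
&-\big[\alpha_4(y-1)(y-z)+\alpha_3y(y-z)+\alpha_0y(y-1)\big]x,
\end{aligned}
$$
where $\alpha_0+\alpha_1+2\alpha_2+\alpha_3+\alpha_4=0$, as in [C1, §1].

Along $y\neq0$, attach the symplectic chart $(X,Y)=(-y(xy+\alpha_2),\,1/y)$. In each of the following canonical coordinate systems, the Hamiltonian $h$ has the form (9).

| $(p,q)$ | $h$ | $\kappa$ | $Na$ |
|---|---|---|---|
| $(x,\ y)$ | $H$ | $\alpha_4$ | $(y-1)(y-z)$ |
| $(x,\ y-1)$ | $H$ | $\alpha_3$ | $y(y-z)$ |
| $(x,\ y-z)$ | $H-x$ | $\alpha_0+1$ | $y(y-1)$ |
| $(X,\ Y)$ | $H$ | $\alpha_1$ | $(1-Y)(1-zY)$ |

The first two rows are immediate.

For the third row, $x\,dy-H\,dz=x\,dq-(H-x)\,dz$, so the Hamiltonian is $H-x$. Clearly $H$ has the form (9) with $\kappa=\alpha_0$. Since $q$ divides $a-1$, the extra term $-x=-ax+(a-1)x$ only raises $\kappa$ by one and changes $b$.

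For the fourth row, put $P=xy=-XY-\alpha_2$. Then
$$
\begin{aligned}
YNH={}&(1-Y)(1-zY)P^2+\alpha_2(\alpha_1+\alpha_2)(1-zY)\\
&-\big[\alpha_4(1-Y)(1-zY)+\alpha_3(1-zY)+\alpha_0(1-Y)\big]P .
\end{aligned}
$$
Subtract $(1-Y)(1-zY)$ times $(P+\alpha_2)(P+\alpha_1+\alpha_2)=XY(XY-\alpha_1)$. The remainder has degree at most one in $P$. Its coefficients vanish at $Y=0$, by the relation among the $\alpha_i$. Dividing by $NY$ gives (9).

Attach the four charts of Lemma 5. There are now six charts, all with polynomial Hamiltonians. If two points with the same $(y,z)$ lie in no common chart, then the relevant coordinate $p$ is infinite at one and finite at the other. So $E$ is Hausdorff.

Given $z_0\ne0,1$, choose $r$ so that $\{|y-z_0|\le2r\}$ contains neither $0$ nor $1$. Let $\Delta=\{|z-z_0|\le r/2\}$. By the third row, $H-x$ is an energy on $\{|y-z_0|\le2r\}$. By the other rows, $H$ is an energy on $\{|y-z_0|\ge r\}\cup\{\infty\}$. Lemmas 4 and 2 give completeness. This proves Theorem 3. ∎

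**Remark.** On every added line $\{w=0\}$ in Sections 4 and 5, the Hamiltonian is a nonconstant affine function of $u$. On the line $\{Y=0\}$ of the $(X,Y)$-chart, $Y'=-\alpha_1/N$. So, as in Step 5, each fibre parametrises exactly the meromorphic solutions. The one exception is $P_{\rm VI}$ with $\alpha_1=0$, where the space also contains a family with $y\equiv\infty$.

## 6. The local normal form

Put $\sigma=\alpha+\beta$. In the variables $(X,Z,\varepsilon)=(x,z/y^2,1/y)$, Chiba writes (1), after a change of time, as
$$
\begin{aligned}
\dot X&=2X-2X^2+\varepsilon(\alpha-\sigma X),\\
\dot Z&=Z\big(2-4X-2Z+(1-2\sigma)\varepsilon\big),\\
\dot\varepsilon&=\varepsilon(1-2X-Z-\sigma\varepsilon).
\end{aligned}
$$

**Proposition 6** ([C1, Theorem 3.1]). *Near $(0,0,0)$ and near $(1,0,0)$, this vector field is analytically conjugate to its linear part.*

The third point treated in [C1] is the second one with $\beta$ replaced by $1-\beta$. The proof there invokes Poincaré's linearisation theorem. The known scaling argument for weighted Euler-like vector fields (see [Me]) needs only Cauchy's theorem, as follows.

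*Proof.* At the first point put $u=X+\alpha\varepsilon$, so that $\dot u=u(2-2X-\sigma\varepsilon)-\alpha\varepsilon Z$. At the second put $u=X-1+\beta\varepsilon$, so that $\dot u=-u(2X+\sigma\varepsilon)-\beta\varepsilon Z$.

In the coordinates $m=(u,Z,\varepsilon)$ the field is $\pm(\Lambda m+Q(m))$, where $\Lambda=\operatorname{diag}(2,2,1)$. With weights $(2,2,1)$, the monomials in the three components of $Q$ have weights at least $3$, $3$ and $2$. So, with $\delta_s=\operatorname{diag}(s^2,s^2,s)$, the map
$$F(s,m)=s^{-1}\delta_s^{-1}Q(\delta_sm)$$
is polynomial, and $F(s,0)=0$.

Let $m(s;m_0)$ solve $dm/ds=F(s,m)$ with $m(0)=m_0$. Then $\Phi=m(1;\cdot)$ is a local biholomorphism fixing $0$. Since $F(s,\delta_cm)=c\,\delta_cF(cs,m)$, uniqueness of solutions gives $\Phi(\delta_cm_0)=\delta_c\,m(c;m_0)$. Differentiating at $c=1$ yields
$$d\Phi(m_0)\,\Lambda m_0=\Lambda\Phi(m_0)+Q(\Phi(m_0)).$$
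So $\Phi$ is the required conjugacy. ∎
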